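\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\half}{\tfrac12}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rmk}{Remark}

\begin{document}

\title{All Weakly Non-Local Poisson Structures of the Ablowitz--Ladik System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
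Ercolani and Lozano showed that the AL (Ablowitz--Ladik) hierarchy is
Hamiltonian for a local Poisson operator $\cj$ and for a non-local, almost
Poisson operator $\ck$. We prove that: (a) $\ck$ is Poisson on square-summable
potentials, and lies together with $\cj$ in a space of compatible Poisson
operators indexed by Laurent polynomials; (b) this space contains \emph{every}
weakly non-local operator preserved by the AL flow, and its only local members
are the multiples of $\cj$. The proofs rest on a general theorem: for any
dispersive lattice equation, a skew, weakly non-local operator preserved by the
flow automatically satisfies the Jacobi identity, and is determined by its value
at the zero potential.
\end{abstract}
\bigskip

\noindent{\small{\bf Keywords:} Ablowitz--Ladik lattice, bi-Hamiltonian
structures, weakly non-local Poisson brackets, recursion operators, dispersion.}

\section{Introduction}

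The Ablowitz--Ladik (AL) lattice \cite{AL},
\begin{equation}\label{AL}
\dot q_k=-i(1-q_kr_k)(q_{k+1}+q_{k-1}),\qquad
\dot r_k=i(1-q_kr_k)(r_{k+1}+r_{k-1}),
\end{equation}
reduces for $r=\mp\overline q$ to an integrable discretization of the focusing
or defocusing non-linear Schr\"odinger (NLS) equation. It belongs to an infinite
hierarchy of commuting flows, all Hamiltonian for a local Poisson operator $\cj$.

Ercolani and Lozano \cite{EL} constructed a recursion operator $\cR$ for this
hierarchy by inverse scattering. They proved that the non-local operator
$\ck=\cR\cj$ is skew and that the flows satisfy the Lenard relations for the
pair $\cj,\ck$. They left open whether $\ck$ satisfies the Jacobi identity.

A good deal is known around this question. Formal multi-Hamiltonian formulations
of AL were given by Zeng and Rauch-Wojciechowski \cite{ZR} and by Zhang and Chen
\cite{ZC}. The underlying first-order recursion operator and its inverse are
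listed in \cite{KMW}, and Carpentier, Mikhailov and Wang \cite{CMW} treat them
within an algebraic theory of rational Nijenhuis operators. For the finite
lattice, families of compatible brackets were obtained from spectral data by
Faybusovich and Gekhtman \cite{FG} and by Gekhtman and Nenciu \cite{GN}. Li, Liu,
Qu and Zhang \cite{LLQZ} found three compatible local structures in the variables
$q_k/q_{k-1}$ and $(1-q_{k-1}r_{k-1})q_k/q_{k-1}$, which are singular at the zero
potential. These works construct Hamiltonian structures, and we claim no novelty
for the formal family obtained by iterating a recursion operator. To our
knowledge, none of them determines all the structures that exist.

Our goal is to do so within the class of \emph{weakly non-local} operators of
Maltsev and Novikov \cite{MN}, which contains $\cj$ and $\ck$. We show that the
operators of this class preserved by \eqref{AL} are exactly the Laurent
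polynomials in one recursion operator, applied to $\cj$. All of them define
Poisson brackets on $\ell^2$ potentials, which answers the question of
\cite{EL}. Only the multiples of $\cj$ are local, so no second local structure
exists in the variables $q,r$. We also list all ways of writing \eqref{AL} as a
Hamiltonian system with such an operator and a local Hamiltonian. The same
results hold for the higher flows of \cite{EL}.

The main tool does not use integrability. It says that, for a dispersive lattice
equation, invariance of a skew, weakly non-local operator implies the Jacobi
identity. For local operators and evolution PDEs a principle of this kind goes
back to Gessler \cite{Ge} and to Kersten, Krasil'shchik and Verbovetsky
\cite{KKV}. The new difficulty here is that the Jacobi expression of a non-local
operator is itself non-local, in several directions at once.

Section 2 proves the general result (Theorem \ref{THM:auto}). Section 3
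constructs the AL recursion operator $\Lambda$, shows that
$\cR=2(\Lambda+\Lambda^{-1})$, and describes the powers of $\Lambda$. Section 4
contains the main theorems on AL (Theorems \ref{THM:poisson}--\ref{THM:ham}). Two
direct calculations are placed in the appendices, and the conclusion notes what
remains open.

\section{A Dispersive Approach to the Jacobi Identity}

We first work with an arbitrary lattice equation for $u_k\in\C^N$, $k\in\Z$. The
idea is that the lowest-order Taylor term of an invariant tensor is invariant
under the linearized flow, and that dispersion leaves very few such terms.

\subsection{Weakly non-local operators on the lattice}\label{SEC:defs}

Let $\ca$ be the algebra of germs at $u=0$ of holomorphic functions of finitely
many of the coordinates $u_k^\alpha$, and let $E$ be the shift
$u_k\mapsto u_{k+1}$. An \emph{$m$-tensor} is an array
\[
T_{k_1\dots k_m}\in\ca\otimes(\C^N)^{\otimes m},\qquad
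E\,T_{k_1\dots k_m}=T_{k_1+1,\dots,k_m+1}.
\]
Contracting it with the differentials of $F_1,\dots,F_m\in\ca$ is a finite sum,
and gives an element $T(F_1,\dots,F_m)$ of $\ca$. A \emph{field} is a $1$-tensor
that vanishes at $u=0$. Fields form a Lie algebra $V$, which acts on tensors by
\[
(L_YT)(F_1,\dots,F_m)=Y\big(T(F_1,\dots,F_m)\big)-\sum_iT(F_1,\dots,YF_i,\dots,F_m).
\]
We say that $T$ is \emph{$Y$-invariant} if $L_YT=0$. A \emph{symmetry} of a field
$X$ is a field that commutes with $X$.

Consider the indices $(k_1,\dots,k_m)$ modulo simultaneous translation. A tensor
is \emph{local} if only finitely many classes carry a non-zero entry. It is
\emph{one-sided} if there are integers $c_i$ with $\sum c_i=0$ such that, for
every $M$, only finitely many classes with $\sum c_ik_i\le M$ carry a non-zero
entry. Local tensors, and in particular fields, are one-sided.

A \emph{weakly non-local operator} is a skew $2$-tensor ($P_{jk}=-P_{kj}^T$) of
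the form
\begin{equation}\label{wnl}
P_{jk}=B_{jk}+\half\sgn(j-k)\,\tau_{jk},\qquad
\tau=\sum_{a,b}e_{ab}\,Y^a\otimes Y^b .
\end{equation}
Here $B$ is local, the $Y^a$ are finitely many fields, $(e_{ab})$ is a constant
symmetric matrix, and $(Y\otimes Z)_{jk}=Y_jZ_k^T$. This is the lattice form of
the definition in \cite{MN}. We call $\tau$ the \emph{tail}. In \eqref{wnl} we
may, and do, take the $Y^a$ linearly independent and $(e_{ab})$ invertible. Both
tensors $P\pm\half\tau$ are one-sided.

\begin{rmk}\label{RMK:sep}
Let the fields $Y^a$ be linearly independent and the tensors $Q^a$ local. If
$\sum_aY^a_j\otimes Q^a_{k_1\dots k_m}=0$ whenever $j$ is far enough to the right
of the $k_i$, then all $Q^a$ vanish, because the two factors then depend on
disjoint sets of variables. In particular $P$ determines $\tau\in V\otimes V$,
and $P$ is local if and only if $\tau=0$.
\end{rmk}

The Lie derivative $L_Y$ couples only entries a bounded distance apart. Hence
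$L_YP$ is again weakly non-local, with tail $L_Y\tau$.

The operator $P$ defines a bracket $\{F,G\}=P(F,G)$ on $\ca$. We call $P$
\emph{Poisson} if the $3$-tensor
\[
\cs(F,G,H)=\{F,\{G,H\}\}+\{G,\{H,F\}\}+\{H,\{F,G\}\}
\]
vanishes. Two Poisson operators are \emph{compatible} if their sum is Poisson.

\begin{rmk}\label{RMK:l2}
This is not merely a formal notion. For small $u\in\ell^2$ the sequences $Y^a(u)$
lie in $\ell^2$, so $P(u)$ is a bounded operator on $\ell^2$ that depends
holomorphically on $u$. Thus $\{F,G\}=\langle dF,P\,dG\rangle$ is defined for all
holomorphic functionals, where $\langle\cdot,\cdot\rangle$ is the standard
bilinear pairing. The second derivatives of $F,G,H$ cancel in the Jacobi
expression. What is left is a continuous trilinear form in $dF,dG,dH$ whose
matrix is $\cs$. So $\cs=0$ gives the Jacobi identity for all such functionals.
\end{rmk}

The linear part of a field $Y$ is $y(E)u$ for a matrix Laurent polynomial $y(z)$,
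its \emph{symbol}. Similarly $P(0)=p(E)$, and we call $p(z)$ the \emph{vacuum
value} of $P$. The vacuum value of $L_YP$ is
\begin{equation}\label{vac}
-\,y(z)p(z)-p(z)\,y(z^{-1})^T .
\end{equation}

Let $X$ be a field with symbol $A(z)$. Away from finitely many points, the
eigenvalues $\omega_1,\dots,\omega_N$ of $A(z)$ are holomorphic branches of
algebraic functions. We call $X$ \emph{dispersive} if no $\omega_\alpha$, and no
difference $\omega_\alpha-\omega_\beta$ with $\alpha\ne\beta$, is constant. For
example, the Volterra lattice expanded about $u\equiv1$ has $\omega=z-z^{-1}$.
The Toda lattice $\dot a_k=a_k(b_{k+1}-b_k)$, $\dot b_k=a_k-a_{k-1}$, expanded
about $(1,0)$, has $\omega=\pm(z^{1/2}-z^{-1/2})$. Both are dispersive.

\subsection{Rigidity of invariant tensors}

In the rest of this section $X$ is a dispersive field. The first lemma adapts the
symbolic method used in the perturbative theory of symmetries; see \cite{MNW} for
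that method on the lattice.

\begin{lem}\label{LEM:rigid}
Let $T\neq0$ be a one-sided $m$-tensor with $L_XT=\lambda T$, $\lambda\in\C$. Let
$d$ be the lowest degree occurring in the Taylor series of its entries. Then
$m+d\le2$.
\end{lem}

\pf Put $n=m+d$ and suppose that $n\ge3$. Write the degree-$d$ part of
$T_{k_1\dots k_m}$ as
\[
\sum_{k_{m+1},\dots,k_n} t(k_1,\dots,k_n)\,(u_{k_{m+1}},\dots,u_{k_n}),
\]
with $t$ symmetric in its last $d$ slots. Then $t$ is a function on
$\Gamma=\Z^n/\Z(1,\dots,1)$ with values in $(\C^N)^{\otimes n}$. The group algebra
of $\Gamma$ is the ring of Laurent polynomials on the torus $z_1\cdots z_n=1$,
which is an integral domain. Form the series
\[
\hat t=\sum_{k\in\Gamma}t(k)\,z_1^{k_1}\cdots z_n^{k_n},
\]
and give each monomial the weight $\sum_{i\le m}c_ik_i$. Since $T$ is one-sided
and each entry involves finitely many sites, $\hat t$ has only finitely many
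terms of weight below any bound.

Only the linear part of $X$ contributes to the degree-$d$ part of
$L_XT=\lambda T$. That part reads
\[
(\cm-\lambda)\,\hat t=0,\qquad
\cm=-\sum_{i\le m}A(z_i^{-1})_{(i)}+\sum_{i>m}A(z_i)^T_{(i)},
\]
where the subscript $(i)$ indicates the tensor factor acted on. Multiplying by
the adjugate matrix gives $\det(\cm-\lambda)\,\hat t=0$. If the determinant were
non-zero, the product of the lowest-weight parts of the two factors would be
non-zero. So the determinant vanishes identically on the torus.

The eigenvalues of $\cm$ are sums $f_1(z_1)+\dots+f_n(z_n)$, where each $f_i(z)$
is a branch $\omega_\alpha(z)$ or $-\omega_\alpha(z^{-1})$. One such sum therefore
equals $\lambda$ on an open subset of the torus. Differentiating in the
coordinates $z_1,\dots,z_{n-1}$ gives
\[
z_1f_1'(z_1)=z_nf_n'(z_n)=z_2f_2'(z_2).
\]
As $n\ge3$, the variables $z_1$ and $z_2$ are independent, so
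$f_1=c\log z+c'$. Since $f_1$ is algebraic, $c=0$. Thus $f_1$ is constant, a
contradiction. \epf

\begin{lem}\label{LEM:sym}
{\rm(a)} If $W\subset V$ is finite-dimensional and $[X,W]\subset W$, then
$[X,W]=0$.

{\rm(b)} A symmetry of $X$ is determined by its symbol, and this symbol is
diagonal in an eigenbasis of $A(z)$. Any two symmetries of $X$ commute.
\end{lem}

\pf The fields in $W$ with zero symbol form a subspace stable under $L_X$. An
eigenvector in it would contradict Lemma \ref{LEM:rigid}, with $m=1$ and
$d\geq 2$. So the symbol map is injective on $W$.

Let $Y\in W$ have symbol $y$. The symbol of $[X,Y]$ is $yA-Ay$, whose entries in a
local eigenbasis of $A$ are $(\omega_\beta-\omega_\alpha)y_{\alpha\beta}$. If
$\pi$ is the characteristic polynomial of $L_X$ on $W$, it follows that
$\pi(\omega_\beta-\omega_\alpha)\,y_{\alpha\beta}=0$. For $\alpha\ne\beta$ the
first factor is not identically zero, so $y$ is diagonal. Then $[X,Y]\in W$ has
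zero symbol and vanishes. This proves (a).

Taking $W$ to be the line spanned by a symmetry gives the first sentence of (b).
The commutator of two symmetries is then a symmetry with zero symbol, so it is
zero. \epf

\begin{prop}\label{PROP:unique}
Let $P$ be an $X$-invariant weakly non-local operator. Then the fields $Y^a$ in
its tail are symmetries of $X$. If $P(0)=0$, then $P=0$.
\end{prop}

\pf The tail of $L_XP$ vanishes, so
\[
\sum e_{ab}\big([X,Y^a]\otimes Y^b+Y^a\otimes[X,Y^b]\big)=0 .
\]
Let $W$ be the span of the $Y^a$, and project the first factor to $V/W$. Since
$(e_{ab})$ is invertible, we get $[X,W]\subset W$. By Lemma \ref{LEM:sym}, the
$Y^a$ are symmetries.

The tensor $P+\half\tau$ is thus one-sided and invariant. If $P(0)=0$, it
vanishes at $u=0$, and so it is zero by Lemma \ref{LEM:rigid}. For $j\gg k$ its
entries are $\tau_{jk}$. Hence $\tau=0$ and $P=0$. \epf

\subsection{Obtaining the Jacobi identity from invariance}

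The tail fields of a weakly non-local Poisson bracket are known to commute and to
preserve the bracket; see \cite{MN}. The next proof starts from the computation
behind that fact, and uses rigidity to go in the opposite direction.

\begin{thm}\label{THM:auto}
Let $X$ be dispersive. Every $X$-invariant weakly non-local operator is Poisson,
and any two such operators are compatible.
\end{thm}

\pf These operators form a vector space, so it is enough to prove the first
assertion. Let $P$ be as in \eqref{wnl}. Since $X$ is a derivation of the
bracket, $L_X\cs=0$.

By Proposition \ref{PROP:unique} and Lemma \ref{LEM:sym}, the $Y^a$ commute with
$X$ and with each other. Therefore the operators $Q^b=L_{Y^b}P$ are $X$-invariant
and have zero tail, so they are local. Define $X$-invariant $3$-tensors by
\[
U_1(F,G,H)=\half\sum e_{ab}\,Y^a(F)\,Q^b(G,H),
\]
\[
U_2(F,G,H)=U_1(G,H,F),\qquad U_3(F,G,H)=U_1(H,F,G).
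\]
Choose $\rho$ so that $B_{jk}=Q^b_{jk}=0$ for $|j-k|>\rho$, so that $Y^a_k$
involves only sites within $\rho$ of $k$, and so that $P_{jk}$ involves only
sites within $\rho$ of $j$ or $k$. If all sites of $F$ lie more than $\rho$ to
the right of all sites of $G$, then
\begin{equation}\label{far}
\{F,G\}=\half\sum e_{ab}\,Y^a(F)\,Y^b(G).
\end{equation}

We first compute $\cs$ far from the diagonal. Let $f,g,h$ be coordinate functions
at sites $k_1,k_2,k_3$. Call $k_i$ \emph{isolated on the right} (\emph{left}) if
it is greater (smaller) than both other indices by more than $2\rho$. If $k_1$ is
isolated on the right, then \eqref{far} and the Leibniz rule give
\begin{align*}
\{f,\{g,h\}\}&=\half\sum e_{ab}\,Y^a(f)\,Y^b\{g,h\},\\
\{g,\{h,f\}\}&=-\half\sum e_{ab}\,Y^a(f)\,\{g,Y^bh\}
 +\tfrac14\sum e_{ab}e_{cd}\,(Y^cY^af)\,Y^d(g)\,Y^b(h),\\
\{h,\{f,g\}\}&=-\half\sum e_{ab}\,Y^a(f)\,\{Y^bg,h\}
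 -\tfrac14\sum e_{ab}e_{cd}\,(Y^aY^cf)\,Y^d(g)\,Y^b(h).
\end{align*}
The terms quadratic in $e$ cancel, because $[Y^a,Y^c]=0$. The others add up to
$U_1(f,g,h)$. If $k_1$ is isolated on the left, the same computation holds with
$-e$ in place of $e$. In both cases $U_2$ and $U_3$ vanish on $(f,g,h)$, since
the $Q^b$ have range at most $\rho$. By cyclic symmetry, whenever $k_i$ is
isolated the entries at $(k_1,k_2,k_3)$ satisfy
\begin{equation}\label{ends}
\cs=\begin{cases}\ \ \,U_i&\text{if $k_i$ is isolated on the right,}\\
-U_i&\text{if $k_i$ is isolated on the left,}\end{cases}
\qquad U_l=0\quad(l\ne i).
\end{equation}

Thus $\cs$ may be non-zero along six half-strips, and Lemma \ref{LEM:rigid} does
not apply to it directly. We cancel three of the half-strips by passing to the
invariant tensor
\[
T=\cs+U_1+U_2-U_3 .
\]
Every triple of diameter greater than $4\rho$ has an isolated index. By
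\eqref{ends}, $T$ can be non-zero at such a triple only in the following cases:
\begin{itemize}
\item $k_1$ is isolated on the right and $|k_2-k_3|\le\rho$;
\item $k_2$ is isolated on the right and $|k_1-k_3|\le\rho$;
\item $k_3$ is isolated on the left and $|k_1-k_2|\le\rho$.
\end{itemize}
Along each of these half-strips $k_1+k_2-2k_3\to+\infty$. So $T$ is one-sided,
and Lemma \ref{LEM:rigid} with $m=3$ gives $T=0$.

Now $T=2U_1$ when $k_1$ is isolated on the right. By Remark \ref{RMK:sep},
$\sum_be_{ab}Q^b=0$ for every $a$. Hence all $U_i$ vanish identically, and
$\cs=T=0$. \epf

\section{Recursion Operator Preliminaries}

To apply Section 2 to AL we need a supply of invariant weakly non-local
operators. We verify the invariance of one operator by hand, and obtain the rest
from it by algebra and rigidity.

\subsection{Constructing the operators $\Lambda$, $\Lambda^{-1}$ and $\cR$}

Let $u_k=(q_k,r_k)$ and $w_k=1-q_kr_k$. We drop the site index and write
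$f^\pm=E^{\pm1}f$. The phase space is
\[
\cc=\{(q,r)\in\ell^2\times\ell^2:\ w_k\ne0\text{ for all }k\}.
\]
It is open. It is also connected, because a complex line through $0$ leaves $\cc$
only at a discrete set of points. Holomorphic identities proved near $0$
therefore hold on all of $\cc$.

The standard Poisson operator and its symplectic form are
\[
P_0=\bpm0&w\\-w&0\epm,\qquad \Omega(v,v')=\langle P_0^{-1}v,v'\rangle .
\]
The functionals $H_0=-\sum\log w_k$ and $H_{\pm1}=\sum q_{k\pm1}r_k$ generate the
fields $X_n=P_0\,dH_n$, namely
\[
X_0=(q,-r),\qquad X_1=(wq^+,-wr^-),\qquad X_{-1}=(wq^-,-wr^+).
\]
We have $X_0H_{\pm1}=0$ and $X_{-1}H_1=\sum w(w^+-w^-)=0$. So these three fields
commute, and $\Omega(X_a,X_b)=0$ for $|a|,|b|\le1$.

Let $P_1$ be the weakly non-local operator \eqref{wnl} with
\begin{equation}\label{P1}
B=\bpm0&M\\-M^T&0\epm,\quad M=wEw-\half w(q^+r+qr^-),\quad
\tau_1=X_0\otimes X_1+X_1\otimes X_0,
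\end{equation}
where $wEw$ is a composition of operators. The reflection $u_k\mapsto u_{-k}$
preserves $P_0$ and $X_0$ and exchanges $X_1$ with $X_{-1}$. Let $P_{-1}$ be the
reflection of $P_1$. Its tail is
$\tau_{-1}=-X_0\otimes X_{-1}-X_{-1}\otimes X_0$. Put
\[
\Lambda=P_1P_0^{-1},\qquad\tilde\Lambda=P_{-1}P_0^{-1}.
\]
These are bounded operators on $\ell^2\times\ell^2$, holomorphic on $\cc$. The
operator $\Lambda$ is the known recursion operator of \cite{KMW,CMW}, with a
particular choice of $(E-1)^{-1}$.

For Laurent polynomials $f,g$ write
\[
y[g]=\bpm g(z)&0\\0&-g(z^{-1})\epm,\qquad p[f]=\bpm0&f(z)\\-f(z^{-1})&0\epm .
\]
For $n=0,\pm1$, the field $X_n$ has symbol $y[z^n]$ and $P_n$ has vacuum value
$p[z^n]$. Consequently $\Lambda(0)=\diag(E,E^{-1})=\tilde\Lambda(0)^{-1}$. A field
with symbol $y[g]$ is dispersive exactly when $g(z)+g(z^{-1})$ is not constant.
In particular $X_1$ and $X_{-1}$ are dispersive.

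\begin{lem}\label{LEM:transfer}
Let $X$ be dispersive, and let $P$ be an $X$-invariant weakly non-local operator
with vacuum value $p[f]$. If $Y$ is a symmetry of $X$ with symbol $y[g]$, then
$L_YP=0$.
\end{lem}

\pf The operator $L_YP$ is $X$-invariant, and its vacuum value \eqref{vac} is
zero. Apply Proposition \ref{PROP:unique}. \epf

\begin{prop}\label{PROP:inv}
The operators $P_1$ and $P_{-1}$ are $X_1$-invariant, and $\Lambda X_0=X_1$.
\end{prop}

\pf The statements about $P_1$ and $\Lambda$ are verified in Appendix I. By
reflection $P_{-1}$ is $X_{-1}$-invariant. By Lemma \ref{LEM:transfer} it is then
$X_1$-invariant. \epf

We shall use the finite-rank operators $D=\tau_1P_0^{-1}$ and
$\tilde D=\tau_{-1}P_0^{-1}$. Explicitly,
\begin{equation}\label{D}
Dv=\Omega(v,X_1)\,X_0+\Omega(v,X_0)\,X_1,
\end{equation}
and $\tilde D$ is given by the same formula with $-X_{-1}$ in place of $X_1$. Put
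$\Lambda_\pm=\Lambda\pm\half D$ and
$\tilde\Lambda_\pm=\tilde\Lambda\pm\half\tilde D$. The $(j,k)$ entries of
$\Lambda_+$ and $\tilde\Lambda_+$ vanish for $k>j+1$. Those of $\Lambda_-$ and
$\tilde\Lambda_-$ vanish for $k<j-1$. In a product of such operators with a
common sign, each entry is therefore a finite sum and lies in $\ca$.

\begin{prop}\label{PROP:inverse}
We have $\tilde\Lambda=\Lambda^{-1}$. The recursion operator of \cite{EL} is
$\cR=2(\Lambda+\Lambda^{-1})$.
\end{prop}

\pf The tails $\tau_{\pm1}$ are built from symmetries of $X_1$, so $\Lambda_\pm$
and $\tilde\Lambda_\pm$ are $X_1$-invariant. For either sign, the tensor
$(\Lambda_\pm\tilde\Lambda_\pm-1)P_0$ is then one-sided, $X_1$-invariant and zero
at $u=0$. By Lemma \ref{LEM:rigid} it vanishes. Also $D\tilde D=0$, by \eqref{D}.
Hence
\[
\Lambda\tilde\Lambda=\half(\Lambda_+\tilde\Lambda_++\Lambda_-\tilde\Lambda_-)
-\tfrac14D\tilde D=1 .
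\]
Reflection gives $\tilde\Lambda\Lambda=1$. The identity
$\cR=2(\Lambda+\tilde\Lambda)$ is checked in Appendix II. \epf

\subsection{The powers of $\Lambda$ and their tails}

For $n\in\Z$ define $X_n=\Lambda^nX_0$ and $P_n=\Lambda^nP_0$. This agrees with
the earlier notation for $|n|\le1$. By a \emph{local Hamiltonian} we mean a sum
$\sum_kE^kh$, where $h\in\ca$ has no constant or linear terms. Formula
\eqref{taun} below is a lattice counterpart of a formula of Maltsev and Novikov
for NLS \cite{MN}.

\begin{prop}\label{PROP:powers}
For all $m,n\in\Z$ the following hold.

{\rm(a)} $X_n$ is a field with symbol $y[z^n]$, and $\Omega(X_m,X_n)=0$.

{\rm(b)} $P_n$ is weakly non-local with vacuum value $p[z^n]$. For $n\ge1$ its
tail is
\begin{equation}\label{taun}
\tau_n=\sum_{\substack{a+b=n-1\\a,b\ge0}}
\big(X_a\otimes X_{b+1}+X_{a+1}\otimes X_b\big),
\end{equation}
and $\tau_{-n}$ is obtained by replacing each $X_a$ by $X_{-a}$ and changing the
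overall sign.

{\rm(c)} $[X_m,X_n]=0$ and $L_{X_m}P_n=0$. Near $u=0$ we have $X_n=P_0\,dH_n$ for
a local Hamiltonian $H_n$.
\end{prop}

\pf Since $P_0$ and $P_1$ are skew, $\Omega(\Lambda v,v')=\Omega(v,\Lambda v')$.
It follows that every $P_n$ is skew. It also follows that
\[
\Omega(X_m,X_n)=\Omega(\Lambda^{m+n}X_0,X_0)=\Omega(X_0,\Lambda^{m+n}X_0),
\]
and this is zero because $\Omega$ is skew. By \eqref{D}, $DX_n=0$ for all $n$. By
reflection, it suffices to prove the rest of (a) and (b) for $n\ge0$.

Assume that $X_n$ is a field. Then $X_{n+1}=\Lambda_+X_n=\Lambda_-X_n$. For some
$\rho$, the first expression shows that $(X_{n+1})_j$ does not involve sites to
the right of $j+\rho$. The second shows that it does not involve sites to the
left of $j-\rho$. So $X_{n+1}$ is a field. The symbols and vacuum values follow
from $\Lambda(0)=\diag(E,E^{-1})$. This proves (a).

The range of $\Lambda^cD$ lies in the span of $X_c$ and $X_{c+1}$, so
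$D\Lambda^cD=0$. Expanding $(\Lambda\pm\half D)^n$ and using \eqref{D}, we get
\[
\Lambda_\pm^nP_0=P_n\pm\half\sum_{a+b=n-1}\Lambda^aD\Lambda^bP_0=P_n\pm\half\tau_n .
\]
The left-hand side has entries in $\ca$, and they vanish for $\pm(k-j)>n$. Thus
$(P_n)_{jk}=\half\sgn(j-k)(\tau_n)_{jk}$ for $|j-k|>n$. Since $\tau_n$ is
symmetric, (b) follows.

As $\Lambda$, $X_0$ and $P_0$ are $X_1$-invariant, so are all $X_n$ and $P_n$.
Lemmas \ref{LEM:sym} and \ref{LEM:transfer} now give the first two claims of (c).
Finally, $L_{X_n}P_0=0$ says that the $1$-form $P_0^{-1}X_n$ is closed. Near $0$
it is therefore the differential of $H_n(u)=\int_0^1\Omega(X_n(tu),u)\,dt$, which
is a local Hamiltonian. \epf

\section{Geometry: the Poisson structures of AL}

We now combine the two preceding sections. After translating the objects of
\cite{EL} into our notation, we state four claims and prove them in turn.

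\subsection{The geometric context}

For a Laurent polynomial $f=\sum f_nz^n$ put
\[
P[f]=f(\Lambda)P_0,\qquad X[f]=f(\Lambda)X_0,\qquad H[f]=\sum f_nH_n .
\]
Then $P[f]$ has vacuum value $p[f]$, and $X[f]$ has symbol $y[f]$.

In \cite{EL}, gradients are taken for the bilinear form
$-\sum(a_kb'_k+b_ka'_k)/w_k$ on tangent vectors $(a,b)$, $(a',b')$, and
$\cj=\diag(-i,i)$. Thus $\cj\nabla G=iP_0\,dG$. Since $\ck=\cR\cj$, Proposition
\ref{PROP:inverse} gives
\begin{equation}\label{dictionary}
\{F,G\}_\cj=\langle dF,P[i]\,dG\rangle,\qquad
\{F,G\}_\ck=\langle dF,P[2i(z+z^{-1})]\,dG\rangle .
\end{equation}
The flows of \cite{EL} are $\cR^n\cj\nabla H_0=X[i\,2^n(z+z^{-1})^n]$, and
\eqref{AL} is the flow of $X[-i(z+z^{-1})]$.

Fix a Laurent polynomial $g$ such that $g(z)+g(z^{-1})$ is not constant, so that
$X[g]$ is dispersive. This covers \eqref{AL} and all the above flows with
$n\ge1$. We claim the following.
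\begin{itemize}
\item[(\emph{i})] All $P[f]$ are Poisson and mutually compatible.
\item[(\emph{ii})] They satisfy the Lenard relations $P[f]\,dH[h]=X[fh]$, and the
$H_n$ are in involution for each of them.
\item[(\emph{iii})] No other weakly non-local operator is preserved by $X[g]$,
and $P[f]$ is local only for constant $f$.
\item[(\emph{iv})] The weakly non-local Hamiltonian formulations of $X[g]$ with a
local Hamiltonian correspond to the factorizations $g=fh$.
\end{itemize}

\subsection{The Poisson character of $\ck$}

\begin{thm}\label{THM:poisson}
(Items (i) and (ii).) For every Laurent polynomial $f$, the bracket
$\langle dF,P[f]\,dG\rangle$ satisfies the Jacobi identity for all holomorphic
functionals on open subsets of $\cc$. Moreover $P[f]\,dH[h]=X[fh]$ for all $h$,
and the $H_n$ commute for this bracket.
\end{thm}

\pf By Proposition \ref{PROP:powers}, $P[f]$ is weakly non-local and invariant
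under the dispersive field $X_1$. By Theorem \ref{THM:auto} and Remark
\ref{RMK:l2}, its Jacobi tensor vanishes near $0$. This tensor is holomorphic on
the connected set $\cc$, so it vanishes everywhere. Next,
$P_m\,dH_n=\Lambda^mX_n=X_{m+n}$. Hence
$\langle dH_l,P_m\,dH_n\rangle=\Omega(X_l,X_{m+n})=0$. \epf

\begin{cor}\label{COR:K}
The Ercolani--Lozano operator $\ck$ is Poisson and compatible with $\cj$. The same
is true of $\cR^n\cj$ for every $n\geq0$.
\end{cor}

\pf As in \eqref{dictionary}, every linear combination of these operators defines
the bracket of some $P[f]$. \epf

\subsection{Classifying the Hamiltonian structures of the AL equations}

\begin{thm}\label{THM:class}
(Item (iii).) The map $f\mapsto P[f]$ is a linear isomorphism from
$\C[z,z^{-1}]$ onto the space of all $X[g]$-invariant weakly non-local operators.
The operator $P[f]$ is local if and only if $f$ is constant.
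\end{thm}

\pf Each $P[f]$ is invariant by Proposition \ref{PROP:powers}, and its vacuum
value determines $f$. Conversely, let $P$ be invariant, with vacuum value $p$.
The expression \eqref{vac} vanishes for $y=y[g]$. Its diagonal entries give
\[
\big(g(z)+g(z^{-1})\big)\,p_{11}=\big(g(z)+g(z^{-1})\big)\,p_{22}=0,
\]
so $p_{11}=p_{22}=0$. Skewness gives $p_{21}(z)=-p_{12}(z^{-1})$. Thus $p=p[f]$
with $f=p_{12}$. The invariant operator $P-P[f]$ vanishes at $u=0$, and so it is
zero by Proposition \ref{PROP:unique}.

The $X_a$ are linearly independent, because their symbols are. For $n\ne0$, the
tail $\tau_n$ is a non-zero combination of the $X_a\otimes X_b$ with $a+b=n$.
These tails are therefore linearly independent. So the tail of $P[f]$ vanishes
exactly when $f_n=0$ for all $n\ne0$. \epf

Item (\emph{iv}) also requires a list of the symmetries. The absence of a second
local structure supplies it.

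\begin{cor}\label{COR:sym}
Every symmetry of $X[g]$ equals $X[h]$ for some Laurent polynomial $h$.
\end{cor}

\pf By Lemma \ref{LEM:sym}, the symbol of a symmetry is diagonal. After
subtracting a suitable $X[h]$, we obtain a symmetry $Z$ with symbol
$\diag(0,\eta(z))$. By the same lemma, $Z$ commutes with $X_0$ and $X_1$. Hence
the invariant operators $L_ZP_0$ and $L_ZP_1$ have zero tail, and are local.

By \eqref{vac}, the upper right entries of their vacuum values are
$-\eta(z^{-1})$ and $-z\,\eta(z^{-1})$. By Theorem \ref{THM:class}, both are
constant. So $\eta=0$, and $Z=0$ by Lemma \ref{LEM:sym}. \epf

\begin{thm}\label{THM:ham}
(Item (iv).) Let $P$ be a weakly non-local Poisson operator and $H$ a local
Hamiltonian. Then $P\,dH=X[g]$ near $u=0$ if and only if $P=P[f]$ and $H=H[h]$
for Laurent polynomials with $fh=g$.
\end{thm}

\pf Sufficiency is Theorem \ref{THM:poisson}. Suppose that $P\,dH=X[g]$. A
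Hamiltonian field preserves its Poisson operator (Remark \ref{RMK:l2} allows $H$
as an argument in the Jacobi identity). So $P=P[f]$, by Theorem \ref{THM:class}.

Skewness gives $X[g]H=0$. Since $X[g]$ preserves $P_0$, the field $P_0\,dH$ is
then a symmetry of $X[g]$. By Corollary \ref{COR:sym} it equals some $X[h]$, and
so $H=H[h]$. Finally $X[g]=P[f]\,dH[h]=X[fh]$, and comparing symbols gives
$g=fh$. \epf

\begin{cor}
Up to non-zero scalar factors and integer powers of $\Lambda$, the AL system
\eqref{AL} is Hamiltonian, with a local Hamiltonian, for exactly four weakly
non-local Poisson operators:
\[
P[1],\qquad P[z-i],\qquad P[z+i],\qquad P[z^2+1].
\]
The first class contains $\cj$, and the last contains $\ck$.
\end{cor}

\pf The units of $\C[z,z^{-1}]$ are the non-zero monomials. Up to units, the four
polynomials listed are the divisors of $z+z^{-1}$. \epf

\begin{rmk}
The exchange $q\leftrightarrow r$ sends $X_1$ to $-X_{-1}$. Comparing vacuum
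values in Theorem \ref{THM:class}, we see that it sends $P[f(z)]$ to
$-P[f(z^{-1})]$. The $P_n$ have real coefficients and are preserved by
$u\mapsto-u$. So $P[f]$ is real with respect to the involution
$(q,r)\mapsto(\mp\overline r,\mp\overline q)$ exactly when $f$ is purely imaginary
on $|z|=1$. These operators, among them $\cj$ and $\ck$, restrict to real Poisson
structures on the focusing and defocusing phase spaces $r=\mp\overline q$.
\end{rmk}

\section*{Appendix I: The calculation for Proposition \ref{PROP:inv}}

For a summable sequence $f$ let $(\sigma f)_k=\half\sum_j\sgn(k-j)f_j$. This
operator commutes with $E$ and satisfies
\begin{equation}\label{sigma}
\sigma f^+-\half f^+=\sigma f+\half f .
\end{equation}
For a tangent vector $v=(a,b)$ put
\[
s=\frac{ra+qb}{w},\qquad t=r^-a+qb^-,\qquad
\phi=\sigma s-\half s,\qquad\psi=\sigma t+\half t .
\]
Then $\phi^+-\phi=s$ and $\psi-\psi^-=t$.

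The pointwise products of the covector $P_0^{-1}v=(-b/w,a/w)$ with $X_0$ and
$X_1$ are $-s$ and $-x$, where $x=r^-a+q^+b$. So \eqref{P1} gives
\begin{align*}
(\Lambda v)^q&=wa^+-\half(q^+r+qr^-)a-wq^+\sigma s-q\,\sigma x,\\
(\Lambda v)^r&=wb^--\half(q^+r+qr^-)b+wr^-\sigma s+r\,\sigma x.
\end{align*}
By \eqref{sigma}, $\sigma s=\phi^+-\half s=\phi+\half s$ and
$\sigma x=\psi-\half(r^-a-q^+b)$. Substituting, we find
\begin{equation}\label{Lambda}
\Lambda v=(\tilde a,\tilde b)=(w\mu^+-q\psi,\ w\nu^-+r\psi),\qquad
\mu=a-q\phi,\quad\nu=b+r\phi^+ .
\end{equation}
For $v=X_0$ we have $s=t=0$, and so $\Lambda X_0=X_1$.

Now let $(q,r)$ evolve by $X_1$ and let $v$ solve the linearized equation:
\begin{equation}\label{lin}
\dot q=wq^+,\quad\dot r=-wr^-,\qquad
\dot a=w(a^+-q^+s),\quad\dot b=-w(b^--r^-s).
\end{equation}
These equations are locally solvable in $\ell^2$ for any initial point of $\cc$
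and any initial $v$. They imply the conservation laws
\[
\dot w/w=qr^--(qr^-)^+,\qquad (qr^-)\dot{\ }=\gamma-\gamma^-,\qquad
\gamma=wq^+r^- .
\]
Let $\delta$ denote variation along $v$, so that $s=-\delta\log w$ and
$t=\delta(qr^-)$. Varying the conservation laws gives $\dot s=t^+-t$ and
$\dot t=\delta\gamma-\delta\gamma^-$. By \eqref{sigma}, $\dot\phi=t$ and
$\dot\psi=\delta\gamma$. Consequently
\[
\dot\mu=w\mu^+-qt,\qquad\dot\nu=-w\nu^-+rt^+,\qquad
\dot\psi=w(r^-\mu^++q^+\nu^-).
\]
Put $\tilde s=(r\tilde a+q\tilde b)/w=r\mu^++q\nu^-$. Differentiating
\eqref{Lambda}, we obtain
\begin{align*}
\dot{\tilde a}&=w(qr^--q^+r)\mu^++w(w^+\mu^{++}-q^+t^+)-wq^+\psi
 -qw(r^-\mu^++q^+\nu^-)\\
&=w\big(w^+\mu^{++}-q^+\psi^+-q^+\tilde s\big)=w(\tilde a^+-q^+\tilde s),\\
\dot{\tilde b}&=w(qr^--q^+r)\nu^-+w(-w^-\nu^{--}+r^-t)-wr^-\psi
 +rw(r^-\mu^++q^+\nu^-)\\
&=-w\big(w^-\nu^{--}+r^-\psi^--r^-\tilde s\big)=-w(\tilde b^--r^-\tilde s).
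\end{align*}
So $\Lambda v$ again solves the linearized equation in \eqref{lin}. This means
that $\Lambda$ is $X_1$-invariant. The Hamiltonian field $X_1$ preserves $P_0$,
and hence it preserves $P_1=\Lambda P_0$.

\section*{Appendix II: The calculation for Proposition \ref{PROP:inverse}}

The formula for $\cR$ in \cite[Section 3.3]{EL} uses the sums
$J_k^+=\sum_{j\ge k}$ and $J_k^-=\sum_{j\le k}$, for which
$J_k^+-J_k^-=-2\sigma$. In the notation of Appendix I, its first row is
\begin{align}
(\cR v)^q={}&(2-qr)(a^++a^-)-q^2(b^++b^-)-2w(E-E^{-1})(q\,\sigma s)\notag\\
&+w(E+E^{-1})(qs)-2q\,\sigma\big(r(a^+-a^-)-q(b^+-b^-)\big).\label{R}
\end{align}
Its second row is obtained by the exchange $(q,a)\leftrightarrow(r,b)$.

By \eqref{sigma}, $\psi=\sigma(ra^++qb^-)-\half ra^++\half qb^-$. So
\eqref{Lambda} becomes
\begin{align*}
2(\Lambda v)^q&=(2-qr)a^+-q^2b^--2wE(q\,\sigma s)+wE(qs)-2q\,\sigma(ra^++qb^-),\\
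2(\Lambda v)^r&=(2-qr)b^--r^2a^++2wE^{-1}(r\,\sigma s)+wE^{-1}(rs)
 +2r\,\sigma(ra^++qb^-).
\end{align*}
Reflection replaces $E$ by $E^{-1}$ and $\sigma$ by $-\sigma$. Thus
\[
2(\tilde\Lambda v)^q=(2-qr)a^--q^2b^++2wE^{-1}(q\,\sigma s)+wE^{-1}(qs)
+2q\,\sigma(ra^-+qb^+).
\]
Adding this to $2(\Lambda v)^q$ gives \eqref{R}. The same formulas show that the
exchange $(q,a)\leftrightarrow(r,b)$ interchanges $\Lambda$ and $\tilde\Lambda$.
Hence the second rows agree as well, and $\cR=2(\Lambda+\tilde\Lambda)$.

\section{Conclusion}

The operator $\ck$ is Poisson, so AL is bi-Hamiltonian in the full sense on
square-summable potentials. The pair $\cj,\ck$ lies in a space of compatible
Poisson operators isomorphic to $\C[z,z^{-1}]$. This space exhausts the weakly
non-local operators that the flow preserves, and $\cj$ spans its local part. The
mechanism is dispersion. For any dispersive lattice, Theorem \ref{THM:auto}
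replaces the Jacobi identity, which is quadratic in the operator, by the linear
condition of invariance.

Some questions remain. Our classification concerns translation-invariant, weakly
non-local operators whose coefficients are holomorphic at the zero potential. It
does not cover general rational difference operators in the sense of \cite{CMW},
or operators singular at that point.

Every term of the tails $\tau_{\pm1}$ has a factor $X_0$, so $P_{-1}$, $P_0$ and
$P_1$ all act locally on functions invariant under the phase rotation $X_0$. This
is consistent with the three local structures of \cite{LLQZ}. One may ask whether
Proposition \ref{PROP:unique}, applied at a constant background, shows that there
is no fourth. It would also be useful to relate the operators $P[f]$ to the
finite-lattice brackets of \cite{FG,GN}, as was proposed for $\ck$ in \cite{EL}.

\end{document}
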